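# Reliable Synthesis from Unreliable Components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lustig, Nain and Vardi showed how to decide whether components from a probabilistic library can be composed so that an ω-regular specification holds with probability 1. When this is impossible, one wants the most reliable composition instead. Chatterjee, Doyen and Vardi proved that quantitative problem undecidable. We show that it can nevertheless be solved to every order in the fault rates, provided that the randomness comes from faults whose probabilities are known through upper bounds. For every $m$, one can compute finitely many compositions such that every composition, of any size, is matched by one of them up to a uniform error $O(\varepsilon^{m+1})$. The optimal failure probability therefore has a computable asymptotic power series. Its leading exponent, which may be infinite, can be found in exponential time. Beyond all orders the problem is undecidable again, even for one fixed library.

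## 1. Introduction

Von Neumann [vN56] and Moore and Shannon [MS56] showed that parts which occasionally fail can be assembled into a system that almost never does. Their constructions were found by hand, for particular parts and particular tasks. Synthesis asks for an algorithm that receives the parts and the task and returns the most reliable assembly.

Control-flow synthesis, introduced by Lustig and Vardi [LV09], gives this question a precise form. The parts are finite-state transducers with exits. A finite *composer* runs one component at a time, sees only the exit it takes, and then selects the next component. Any number of copies of each component may be used. Lustig, Nain and Vardi [LNV14] extended the model to probabilistic components, with the aim of obtaining reliable systems from unreliable parts. They proved that one can decide whether some composer satisfies a deterministic parity word automaton (DPW) with probability 1 against every environment. They left quantitative criteria open.

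Chatterjee, Doyen and Vardi [CDV15] showed that the almost-sure problem is EXPTIME-complete and that the quantitative problem is undecidable. The same division is found throughout control with partial information. Almost-sure winning with finite memory is decidable [CDNV14], but optimal probabilities cannot even be approximated [CL89, GO10]. Undecidability persists when the transition probabilities are perturbed or only partly known [FGHO14, LRA+26]. The known positive results restrict how the hidden state evolves or is revealed, and they have no adversarial environment [FGKO15, BFG+25, ACL26, FGK+26]. Work on resilient controllers [HPSW12, DNT16, NWZ20] does have an adversary, but it assumes full information and counts faults instead of computing probabilities.

In this paper we use a different feature of the original question: faults are rare. An *unreliable component* has a deterministic intended behavior, from which it deviates by a fault of type $e$ with probability *at most* $\varepsilon_e$ in each step. Assuming only an upper bound is common in the theory of reliable computation [Pip89], since a design should not depend on its parts failing. We place no restriction on the specification, on the environment, or on what is hidden from the composer. Write $\mathrm{fail}_\varepsilon(C)$ for the worst-case probability that a composer $C$ violates the specification, and $|\varepsilon|$ for the sum of the rates.

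Our main result (Theorem 5.5) is that, for every $m$, one can compute composers $C_1,\dots,C_r$ and a number $N$ with the following property. For every composer $C$ there is an $i$ such that

$$\mathrm{fail}_\varepsilon(C_i)\le \mathrm{fail}_\varepsilon(C)+(N|\varepsilon|)^{m+1}\qquad\text{for all rates }\varepsilon .$$

In particular, if all rates equal $t$, then the infimum $\mathrm{opt}(t)$ of the failure probability over all composers has an asymptotic expansion $a_0+a_1t+a_2t^2+\cdots$ with computable integer coefficients. For each $m$ we can synthesize a composer that attains it through order $m$. The same holds for finite-memory strategies in partial-observation parity games with faults (Corollary 5.7).

For one fixed composer, expanding the failure probability in $t$ is elementary. The difficulty is uniformity. There are infinitely many composers, and a good composer at rate $t$ may have far more than $1/t$ states, so that its own truncated series says little about it. We isolate finite patterns of faults, called *attacks*, that give lower bounds independent of the composer. We first solve a restricted synthesis problem, in which finitely many given attacks must be avoided, by a reduction to the theorem of [LNV14]. We then show that attacks of depth $m$ determine the failure probability through order $m$, and that they are well-quasi-ordered. A finite basis can then be computed in the manner of Valk and Jantzen [VJ85].

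Two further results describe the ends of the series. Either $\mathrm{opt}(t)=\Theta(t^k)$ for an integer $k$, or $\mathrm{opt}(t)\le\exp(-t^{-c})$ near $0$ for some $c>0$. Which case holds, and the value of $k$, can be found in exponential time (Theorem 6.5). In the second case the series vanishes, and one may ask whether the library has a *threshold*: a rate below which it can be made arbitrarily reliable. This is undecidable (Theorem 7.1). Thus our model keeps the undecidability of quantitative synthesis, but all of it lies beyond every order in the fault rate.

## 2. Background

### 2.1. Preliminaries

#### 2.1.1. Transducers and Composers

We follow [LNV14]. A *probabilistic transducer* has finite input and output alphabets, a finite set $Q$ of states, a start state, an output function $L$ on $Q$, and a set $F\subseteq Q$ of exit states. Each non-exit state and input determine a distribution on $Q$. A *library* is a finite nonempty set of transducers over common alphabets. The exit states $q_d$ of each are indexed by a common finite set $D$.

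A *composer* $C$ consists of a finite set of *instances*, an initial instance, a map assigning a library component to each instance, and a map $\Delta$ assigning an instance to each pair of an instance and an exit. The composition starts in the start state of the initial instance. It behaves like the current instance $c$ until it reaches an exit state $q_d$. It then moves to the start state of $\Delta(c,d)$. The inputs are chosen by a *strategy* of the environment, which sees the history of states and may randomize.

A *monitor* is a DPW $A$ over the output alphabet, with state set $Q_A$, initial state $s_0$ and transition function $\delta_A$. It accepts when the highest priority seen infinitely often is even.

#### 2.1.2. End Components

Consider a finite Markov decision process (MDP) with priorities on its positions. An *end component* is a nonempty set $U$ of positions such that every position of $U$ has an action whose successors all lie in $U$, and the edges of all such actions make $U$ strongly connected. It is *bad* if its highest priority is odd. Let $\mathrm{Bad}$ be the union of the bad end components. Let $\mathrm{AS}(U)$ be the set of positions from which some strategy reaches $U$ with probability 1. We use the following standard facts [CY95, BK08].

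* **(F1)** Under every strategy, the positions visited infinitely often almost surely form an end component. Conversely, in an end component $U$ some strategy stays in $U$ and almost surely traverses infinitely often every edge of every action that stays in $U$.
* **(F2)** The supremum probability of violating the parity condition equals the maximum probability of reaching $\mathrm{Bad}$. One pure memoryless strategy attains the latter from all positions.
* **(F3)** The operator $\mathrm{AS}$ is monotone and idempotent, and $U\subseteq\mathrm{AS}(U)$. It is computable and depends only on the supports of the transitions. Pure memoryless strategies suffice for it.

#### 2.1.3. Well-Quasi-Orders

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence $x_1,x_2,\dots$ has $j<i$ with $x_j\preceq x_i$. Finite products and finite disjoint unions of wqos are wqos. By Higman's lemma [Hig52], finite words over a wqo form a wqo, where $u\preceq w$ if $u$ is letterwise below a subsequence of $w$. Listing a finite set as a word gives the following consequence.

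* **(F4)** For every infinite sequence $X_1,X_2,\dots$ of finite subsets of a wqo, there are $j<i$ such that each element of $X_j$ is below some element of $X_i$.

### 2.2. Almost-Sure Synthesis

We use the following result as a subroutine.

**Theorem 2.1** ([LNV14]; see also [CDV15])**.** *Given a library of probabilistic transducers and a monitor, one can decide whether there is a composer whose output is accepted with probability 1 under every strategy of the environment. If there is one, it can be constructed.*

## 3. Control-flow Composition from Unreliable Libraries

An unreliable component has an intended successor for each state and input, and an alternative successor for each type of fault. Faults may corrupt outputs, exits and internal state. Since only upper bounds on their probabilities are known, we let the environment decide in each step which faults are enabled. By randomizing this decision, it can produce any fault probabilities below the bounds.

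**Definition 3.1** (Unreliable Component)**.** Let $E$ be a finite nonempty set of fault types. An *unreliable component* $M$ has states, outputs and exits as in Section 2.1.1, and two transition functions

$$\delta:(Q\setminus F)\times\Sigma_I\to Q,\qquad \varphi:(Q\setminus F)\times\Sigma_I\times E\to Q .$$

A *rate vector* is a family $\varepsilon=(\varepsilon_e)_{e\in E}$ of positive reals with $|\varepsilon|=\sum_e\varepsilon_e<1$. It turns $M$ into a probabilistic transducer $M^\varepsilon$ with inputs $(a,K)\in\Sigma_I\times2^E$. On input $(a,K)$, state $q$ moves to $\varphi(q,a,e)$ with probability $\varepsilon_e$ for each $e\in K$, and to $\delta(q,a)$ with the remaining probability.

A fault that has no effect in some state is modeled by $\varphi(q,a,e)=\delta(q,a)$. Fix a library $\mathcal L$ of unreliable components and a monitor $A$. Let $\mathrm{fail}_\varepsilon(C)$ be the supremum, over strategies of the environment, of the probability that $A$ rejects the output of the composition $C$. Let

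$$\mathrm{opt}(\varepsilon)=\inf_C\ \mathrm{fail}_\varepsilon(C).$$

A composer $C$ defines an MDP. Its positions are the triples $(c,q,s)$, made of an instance, one of its states and a monitor state, that are reachable from the initial triple $v_0$. We write $V$ for the set of positions and $N(C)$ for its size. The functions $\delta$ and $\varphi$ extend to positions, with the monitor moving from $s$ to $\delta_A(s,L(q))$. At an exit state, both functions transfer control to the next instance. A position has the priority of its monitor state. End components and the operator $\mathrm{AS}$ do not depend on $\varepsilon$.

Let $x(v)$ be the supremum probability of rejection from $v$, so that $\mathrm{fail}_\varepsilon(C)=x(v_0)$. Define

$$\Psi\big(y,(y_e)_e\big)=y+\sum_{e}\varepsilon_e\max(0,y_e-y)=\max_{K\subseteq E}\Big[\Big(1-\sum_{e\in K}\varepsilon_e\Big)y+\sum_{e\in K}\varepsilon_ey_e\Big].$$

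The optimality equation of the MDP is

$$x(v)=\max_a\ \Psi\big(x(\delta(v,a)),\,(x(\varphi(v,a,e)))_e\big).\tag{1}$$

The second expression for $\Psi$ shows that it is monotone in every argument. It also shows that, for $\eta,\eta'\ge0$,

$$\Psi\big(y+\eta,(y_e+\eta')_e\big)\le\Psi\big(y,(y_e)_e\big)+\eta+|\varepsilon|\eta'.\tag{2}$$

A fault costs the environment nothing if it can wait for it. Write $u\leadsto w$ for $u\in\mathrm{AS}(\{w\})$. This is a preorder, and $u\leadsto w$ implies $x(u)\ge x(w)$.

**Lemma 3.2.** *We always have $u\leadsto\delta(u,a)$. If also $\delta(u,a)\leadsto u$, then $u\leadsto\varphi(u,a,e)$ for every $e$. In particular, this holds when some end component contains both $u$ and $\delta(u,a)$.*

*Proof.* For the first claim, play $(a,\emptyset)$. For the second, play $(a,\{e\})$ at $u$. If the fault does not occur, return to $u$ with probability 1 and repeat. The last claim follows from (F1). ∎

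Call $Z\subseteq V$ *closed* if $\mathrm{AS}(Z)=Z$. Call a pair $(v,w)$ *$Z$-exposed* if $v\notin Z$ and there are $a,e$ with $\delta(v,a)=w$ and $\varphi(v,a,e)\in Z$.

**Lemma 3.3.** *A set $Z$ is closed iff both of the following hold:*

1. *$\delta(v,a)\in Z$ implies $v\in Z$;*
2. *no end component contains both members of a $Z$-exposed pair.*

*Proof.* *Only if.* Both conditions follow from Lemma 3.2.

*If.* Suppose that a pure memoryless strategy $\sigma$ reaches $Z$ almost surely from some $v\notin Z$. Let $\sigma'$ be obtained from $\sigma$ by disabling every fault that leads into $Z$. By condition 1, $\sigma'$ never enters $Z$ from $v$. Let $B$ be a bottom strongly connected component that $\sigma'$ reaches from $v$. Then $B$ is an end component disjoint from $Z$.

Under $\sigma$, the set $B$ is reached before $Z$ with positive probability. So $\sigma$ must be able to leave $B$, and $\sigma(u)\ne\sigma'(u)$ for some $u\in B$. If $a$ is the input played at $u$, then $(u,\delta(u,a))$ is a $Z$-exposed pair inside $B$. This contradicts condition 2. ∎

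## 4. Synthesis against Given Attacks

An attack is a finite plan for the environment. It is a sequence of *gambles*, and each gamble is one step in which faults are enabled. If a fault occurs, the environment switches to a smaller attack that depends on the type of the fault. Otherwise it goes on to the next gamble. Between gambles it may do anything that succeeds with probability 1. An attack mentions no positions, so the same attack can be tried against every composer.

**Definition 4.1** (Attack)**.** Let $\mathbf 0$ be the empty word and $\mathbf 1$ a separate symbol. The set $\mathcal T_m$ of attacks of depth at most $m$ is defined by

$$\mathcal T_0=\{\mathbf 0,\mathbf 1\},\qquad \mathcal T_{m+1}=\{\mathbf 1\}\cup(\mathcal T_m^{\,E})^* .$$

The letters $g:E\to\mathcal T_m$ are the gambles. The *width* of an attack is the greatest length of a word occurring in it at any level of nesting.

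We have $\mathcal T_m\subseteq\mathcal T_{m+1}$, and there are finitely many attacks of given depth and width. The notation $gT$ always means a gamble $g$ followed by a word $T$. For a composer $C$, define

$$R_C(\mathbf 0)=V,\qquad R_C(\mathbf 1)=\mathrm{AS}(\mathrm{Bad}),$$

$$R_C(gT)=\mathrm{AS}\big(\{v:\ \text{for some }a,\ \delta(v,a)\in R_C(T)\text{ and }\varphi(v,a,e)\in R_C(g(e))\text{ for all }e\}\big).$$

All these sets are closed. We say that $C$ *admits* $T$ if $v_0\in R_C(T)$.

**Theorem 4.2.** *Given $\mathcal L$, $A$ and a finite set $\mathcal S$ of attacks, one can decide whether some composer admits no attack in $\mathcal S$. If there is one, it can be constructed.*

*Proof.* We let the composer announce an upper bound $Z_T$ for each relevant set $R_C(T)$, and we check the announcements by an almost-sure condition.

Let $\mathcal S^+$ be the least set that contains $\mathcal S\cup\{\mathbf 0,\mathbf 1\}$ and that contains $T$ and all $g(e)$ whenever it contains $gT$. This set is finite. A *marking* of a component $M$ is a map $z:Q\times Q_A\to2^{\mathcal S^+}$.

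Fix any rational rate vector $\varepsilon$. The library $\mathcal L^+$ has one probabilistic transducer for each pair $(M,z)$. It has the transitions of $M^\varepsilon$ and outputs $(M,z,q)$ in state $q$. A composer over $\mathcal L^+$ gives a composer $C$ over $\mathcal L$ together with sets $Z_T\subseteq V$ for $T\in\mathcal S^+$. Namely, $(c,q,s)\in Z_T$ if the marking of $c$ has $T\in z(q,s)$. Every composer $C$ with every family of sets arises in this way.

Let $A^+$ accept a run when the following four conditions hold.

* **(a)** The initial position is outside $Z_T$ for every $T\in\mathcal S$.
* **(b)** Every position $v$ of the run is in $Z_{\mathbf 0}$ and satisfies two implications for every input $a$. First, for $T\in\mathcal S^+$, if $\delta(v,a)\in Z_T$ then $v\in Z_T$. Second, for $gT\in\mathcal S^+$, if $\delta(v,a)\in Z_T$ and $\varphi(v,a,e)\in Z_{g(e)}$ for all $e$, then $v\in Z_{gT}$.
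* **(c)** For each $T\in\mathcal S^+$, only finitely many steps of the run are $Z_T$-exposed pairs.
* **(d)** The original output is accepted by $A$, or the run visits $Z_{\mathbf 1}$ infinitely often.

By simulating $A$, an automaton knows $(M,z,q,s)$ at each position. At a non-exit position, all successors lie in the same instance, so $z$ determines their memberships. At an exit position there is only one successor, and the automaton reads it next. The conditions are therefore ω-regular, and we can construct $A^+$ as a DPW.

Suppose that a composer over $\mathcal L^+$ satisfies $A^+$ almost surely under every strategy. Every position is reachable, so (b) holds throughout $V$. If an end component contained a $Z_T$-exposed pair, then by (F1) the environment could violate (c) with positive probability. So every $Z_T$ is closed, by Lemma 3.3.

By (F1) and (d), every bad end component meets $Z_{\mathbf 1}$. It is then contained in $\mathrm{AS}(Z_{\mathbf 1})=Z_{\mathbf 1}$. Hence $R_C(\mathbf 1)\subseteq Z_{\mathbf 1}$. Structural induction using (b) and closedness gives $R_C(T)\subseteq Z_T$ for all $T\in\mathcal S^+$. By (a), $C$ admits no attack in $\mathcal S$.

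Conversely, suppose that $C$ admits no attack in $\mathcal S$, and take $Z_T=R_C(T)$. Conditions (a) and (b) hold on every run. Conditions (c) and (d) hold whenever the positions visited infinitely often form an end component, by Lemma 3.3 and the inclusion $\mathrm{Bad}\subseteq Z_{\mathbf 1}$. By (F1), this happens almost surely.

Theorem 2.1, applied to $\mathcal L^+$ and $A^+$, completes the proof. ∎

## 5. Synthesis to a Given Order

We now show that a finite number of calls to Theorem 4.2 solves the quantitative problem to any prescribed order. Define the *value* of an attack by

$$\mathrm{val}_\varepsilon(\mathbf 0)=0,\qquad \mathrm{val}_\varepsilon(\mathbf 1)=1,\qquad \mathrm{val}_\varepsilon(gT)=\Psi\big(\mathrm{val}_\varepsilon(T),(\mathrm{val}_\varepsilon(g(e)))_e\big).$$

The value does not depend on the composer, and it is a lower bound with no error term.

**Lemma 5.1.** *If $v\in R_C(T)$, then $x(v)\ge\mathrm{val}_\varepsilon(T)$.*

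*Proof.* If $x\ge y$ on a set $U$, then $x\ge y$ on $\mathrm{AS}(U)$. With (F2), this gives the claim for $\mathbf 1$. The claim for $\mathbf 0$ is trivial. For $gT$ it follows by induction from the same observation, equation (1) and the monotonicity of $\Psi$. ∎

For the converse we must turn an optimal strategy, which may have cycles, into a finite plan. The next lemma says that the environment can move at no loss to a step at which the absence of a fault strictly lowers the value.

**Lemma 5.2.** *If $0<x(v)<1$, then there are a position $u$ and an input $a$ such that $v\leadsto u$, $x(\delta(u,a))<x(v)$, and*

$$x(v)=\Psi\big(x(\delta(u,a)),(x(\varphi(u,a,e)))_e\big).$$

*Proof.* Let $\sigma$ be the strategy of (F2), and let $X=\{u: v\leadsto u,\ x(u)=x(v)\}$. This set is nonempty and disjoint from $\mathrm{Bad}$. For $u\in X$, the number $x(u)$ is the average of $x$ over the successors of the action $\sigma(u)$.

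Choose a bottom class $B$ of the preorder $\leadsto$ on $X$. Thus $u\in B$, $w\in X$ and $u\leadsto w$ imply $w\in B$ and $w\leadsto u$.

Let $u\in B$ and $\sigma(u)=(a,K)$. We have $x(\delta(u,a))\le x(u)$. If the inequality is strict, then $u$ and $a$ are as required, because $a$ attains the maximum in (1).

Suppose instead that equality holds for every $u\in B$. Then $\delta(u,a)\in B$, so $\delta(u,a)\leadsto u$. By Lemma 3.2, every successor $w$ of $\sigma(u)$ satisfies $u\leadsto w$, and hence $x(w)\le x(u)$. Since these values average to $x(u)$, they all equal $x(u)$. So all successors lie in $B$. Thus $\sigma$ never leaves $B$ and never reaches $\mathrm{Bad}$, which contradicts $x(v)>0$. ∎

**Lemma 5.3.** *Let $N=N(C)$. For all $m$, $\varepsilon$ and $v$, there is an attack $T\in\mathcal T_m$ of width at most $N$ such that $v\in R_C(T)$ and*

$$x(v)\le\mathrm{val}_\varepsilon(T)+(N|\varepsilon|)^{m+1}.$$

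*Proof.* We use induction on $m$. If $x(v)=1$, take $T=\mathbf 1$, which is possible by (F2).

Let $r(v)<N$ be the number of distinct values of $x$ that are smaller than $x(v)$. For $x(v)<1$, we use an inner induction on $r(v)$ to find a word $T\in\mathcal T_m$, of length at most $r(v)$ and width at most $N$, such that $v\in R_C(T)$ and

$$x(v)\le \mathrm{val}_\varepsilon(T)+r(v)\,|\varepsilon|\,(N|\varepsilon|)^m.\tag{3}$$

If $x(v)=0$, take $T=\mathbf 0$. Otherwise take $u$ and $a$ from Lemma 5.2, and put $v'=\delta(u,a)$. Then $r(v')<r(v)$, so the inner induction gives a word $T'$ for $v'$.

If $m=0$, then $T'=\mathbf 0$ and $x(v)\le x(v')+|\varepsilon|\le r(v)|\varepsilon|$. So $T=\mathbf 0$ satisfies (3).

If $m>0$, the outer induction gives, for each $e$, an attack $g(e)\in\mathcal T_{m-1}$ for the position $\varphi(u,a,e)$, with error at most $(N|\varepsilon|)^m$. Put $T=gT'$. Then $v\in R_C(T)$, because $v\leadsto u$. By (2), the error of $T$ exceeds that of $T'$ by at most $|\varepsilon|(N|\varepsilon|)^m$. This proves (3). ∎

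The error in Lemma 5.3 grows with the composer. We will apply the lemma to only finitely many composers and use Lemma 5.1 for all others. To select these composers, we order the attacks. The attack $\mathbf 1$ is comparable only with itself. For words, $g_1\cdots g_k\preceq h_1\cdots h_l$ if there are $i_1<\dots<i_k$ such that $g_j(e)\preceq h_{i_j}(e)$ for all $j$ and $e$.

**Lemma 5.4.** *Each $(\mathcal T_m,\preceq)$ is a wqo. If $T\preceq T'$, then $R_C(T')\subseteq R_C(T)$ for every composer $C$.*

*Proof.* The set $\mathcal T_0$ is finite, and $\mathcal T_{m+1}$ arises from $\mathcal T_m$ by a finite product, the formation of words and the addition of one point. This gives the first claim.

For the second, note that $R_C(hU)\subseteq R_C(U)$ for every word $hU$. Indeed, $R_C(U)$ is closed, so it contains every $v$ with $\delta(v,a)\in R_C(U)$, and hence contains $R_C(hU)$.

Now use structural induction on $T'$. If $T'$ is $\mathbf 0$ or $\mathbf 1$, then $T=T'$. Let $T'=hU$. If $T\preceq U$, use the inclusion just noted. Otherwise $T=gU_1$, where $U_1\preceq U$ and $g(e)\preceq h(e)$ for all $e$. The claim then follows from the induction hypothesis and the definition of $R_C$. ∎

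**Theorem 5.5.** *Given $\mathcal L$, $A$ and $m$, one can compute composers $C_1,\dots,C_r$ with the following property, where $N=\max_iN(C_i)$. For every composer $C$ there is an $i$ such that, for all rate vectors $\varepsilon$,*

$$\mathrm{fail}_\varepsilon(C_i)\le\mathrm{fail}_\varepsilon(C)+(N|\varepsilon|)^{m+1}.$$

*Proof.* For a composer $C$, let $\mathcal A(C)$ be the set of attacks in $\mathcal T_m$ that have width at most $N(C)$ and are admitted by $C$. This set is finite and computable.

Start with any composer $C_1$. Suppose that $C_1,\dots,C_i$ have been found. For each of the finitely many choices of $T_1\in\mathcal A(C_1),\dots,T_i\in\mathcal A(C_i)$, use Theorem 4.2 to look for a composer that admits none of $T_1,\dots,T_i$. If one is found for some choice, call it $C_{i+1}$ and continue. If every choice fails, stop.

The procedure terminates. Otherwise, (F4) would give $j<i$ such that each attack in $\mathcal A(C_j)$ is below an attack in $\mathcal A(C_i)$. By Lemma 5.4, $C_i$ would admit all of $\mathcal A(C_j)$, contrary to its construction.

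Let $C_1,\dots,C_r$ be the final list, and let $C$ be any composer. Since the procedure stopped, there is an $i$ such that $C$ admits every attack in $\mathcal A(C_i)$. Given $\varepsilon$, Lemma 5.3 provides $T\in\mathcal A(C_i)$ with

$$\mathrm{fail}_\varepsilon(C_i)\le\mathrm{val}_\varepsilon(T)+(N|\varepsilon|)^{m+1}.$$

Since $C$ admits $T$, Lemma 5.1 gives $\mathrm{val}_\varepsilon(T)\le\mathrm{fail}_\varepsilon(C)$. ∎

The proof also gives an explicit piecewise polynomial approximation of the optimum. Put

$$p_m(\varepsilon)=\min_{i\le r}\ \max_{T\in\mathcal A(C_i)}\mathrm{val}_\varepsilon(T).$$

Then for every rate vector $\varepsilon$, and for an index $i$ attaining this minimum,

$$p_m(\varepsilon)\le\mathrm{opt}(\varepsilon)\le\mathrm{fail}_\varepsilon(C_i)\le p_m(\varepsilon)+(N|\varepsilon|)^{m+1}.\tag{4}$$

**Corollary 5.6.** *Let $\varepsilon_e(t)=c_et^{w_e}$, with positive rationals $c_e$ and positive integers $w_e$. There is a sequence of rationals $a_0,a_1,\dots$, computable from the input, such that for every $m$,*

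$$\mathrm{opt}(\varepsilon(t))=a_0+a_1t+\dots+a_mt^m+O(t^{m+1})\qquad(t\to0^+).$$

*For each $m$, one can construct a composer, independent of $t$, whose failure probability has the same expansion through order $m$. If the $c_e$ are integers, so are the $a_j$.*

*Proof.* Near $0$, the sign of a nonzero polynomial is that of its lowest nonzero coefficient. So each of the finitely many maxima and minima in the definitions of $\mathrm{val}$ and $p_m$ is attained by one computable choice for all small $t$. Hence $p_m(\varepsilon(t))$ agrees near $0$ with a computable polynomial, and one index $i$ serves in (4) for all small $t$. The polynomial has integer coefficients if the $c_e$ are integers. By (4), its coefficients through order $m$ give the expansion. They are consistent for different $m$, since asymptotic expansions are unique. ∎

The result is not specific to libraries. A *partial-observation parity game with faults* has a finite state set with priorities and an observation function. In state $s$, the controller chooses an action $b$ based on its past observations. A fully informed opponent then chooses an input $a$ and enables faults. The next state is drawn from $\delta(s,b,a)$ and $\varphi(s,b,a,e)$ as in Definition 3.1.

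**Corollary 5.7.** *Theorem 5.5 and Corollary 5.6 hold for pure finite-memory strategies of the controller in partial-observation parity games with faults.*

*Proof.* For each action $b$, take a component that reads a pair $(s,a)$, draws the successor $s'$ as in the game, outputs $(s,s')$, and leaves by the exit named by the observation of $s'$. The monitor tracks the state of the game. It accepts outright if the environment ever supplies a wrong $s$, and otherwise checks the parity condition. Supplying a wrong state never helps the environment. Composers are exactly the pure finite-memory strategies, and their failure probabilities are preserved. ∎

## 6. Synthesis for the Leading Order

The argument above gives no useful bound on the running time. It also cannot tell that all coefficients vanish. In this section we address both points for the leading exponent. All rates are now equal to $t<1/|E|$, and we write $\mathrm{fail}_t$ and $\mathrm{opt}(t)$.

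For a composer $C$, put

$$W_0=\mathrm{AS}(\mathrm{Bad}),\qquad W_{j+1}=\mathrm{AS}\big(W_j\cup\{v:\varphi(v,a,e)\in W_j\text{ for some }a,e\}\big).$$

The *order* $\mathrm{ord}(C)$ is the least $j$ with $v_0\in W_j$, or $\infty$ if there is none. Let $k^*=\sup_C\mathrm{ord}(C)$.

**Lemma 6.1.** *Let $k\in\mathbb N$. If $\mathrm{ord}(C)\le k$, then $\mathrm{fail}_t(C)\ge t^k$. If $\mathrm{ord}(C)\ge k$, then $\mathrm{fail}_t(C)\le(N(C)|E|t)^k$.*

*Proof.* By induction, $x\ge t^j$ on $W_j$. This gives the first claim.

For the second, we show that $T\in\mathcal T_m$ and $\mathrm{val}(T)>0$ imply $R_C(T)\subseteq W_m$. This is clear for $T=\mathbf 1$. If $\mathrm{val}(gT')>0$, then $\mathrm{val}(T')>0$ or some $\mathrm{val}(g(e))>0$. In the first case, $R_C(gT')\subseteq R_C(T')\subseteq W_m$ by induction. In the second, $R_C(g(e))\subseteq W_{m-1}$, which gives $R_C(gT')\subseteq W_m$.

So if $\mathrm{ord}(C)\ge k\ge1$, every attack in $\mathcal T_{k-1}$ admitted by $C$ has value $0$. Now apply Lemma 5.3. The case $k=0$ is trivial. ∎

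We next express the order as a distance. A *labeling* of $C$ declares some positions *conceded*, and declares some pairs $(v,a)$ of a non-exit position and an input *counted*. An edge from $v$ to $\varphi(v,a,e)$ costs 1 if $(v,a)$ is counted. All other edges, including all $\delta$-edges, cost 0. The labeling is *valid* if

* **(V1)** every bad end component contains a conceded position, and
* **(V2)** no end component contains both $v$ and $\delta(v,a)$ for a counted pair $(v,a)$.

**Lemma 6.2.** *We have $\mathrm{ord}(C)\ge k$ iff $C$ has a valid labeling in which every path from $v_0$ to a conceded position costs at least $k$.*

*Proof.* *Only if.* Concede $W_0$ and count every pair that (V2) permits. By Lemma 3.2, an edge from $v$ to $w$ of cost 0 has $v\leadsto w$. So the quantity $\min\{j:v\in W_j\}$ drops along any edge by at most the cost of that edge.

*If.* Let $Z_j$ be the set of positions with a path of cost at most $j$ to a conceded position. Condition 1 of Lemma 3.3 holds, since $\delta$-edges cost 0. Every $Z_j$-exposed pair comes from a counted pair, so (V2) gives condition 2. Hence $Z_j$ is closed. By (V1), $W_0\subseteq Z_0$. By induction, $W_j\subseteq Z_j$ for all $j$. ∎

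Validity is a conjunction of conditions of the form

> $\mathsf P(U,H)$: no end component inside $U$ contains both ends of an edge of $H$,

where $H$ is a set of $\delta$-edges. For (V2), take $U=V$ and the $\delta$-edges of the counted pairs. For (V1), take one condition for each odd priority $p$. Its set $U$ consists of the non-conceded positions of priority at most $p$, and $H$ consists of the $\delta$-edges leaving positions of priority $p$.

Such conditions can be checked on single paths, by a form of the reduction of Chatterjee, Jurdziński and Henzinger [CJH03]. Call an action *simple* if it enables at most one fault. Restricting to simple actions does not change the end components. A *guide* assigns, to some pairs of a position and a simple action, one successor of that action. A path of simple actions *obeys* the guide if it takes the assigned successor whenever there is one. A step is *flagged* if the guide is defined on it or if its two positions form an edge of $H$.

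**Lemma 6.3.** *$\mathsf P(U,H)$ holds iff there is a guide for which every infinite obeying path inside $U$ has finitely many flagged steps.*

*Proof.* *If.* Suppose that an end component inside $U$ contains both ends of an edge of $H$. From each of its positions there is a path, using actions that stay in the component, that ends with this edge. Follow it until the guide is first defined, if that happens, and take one guided step. This gives an obeying path in the component that ends in a flagged step. Repeating the construction gives infinitely many flagged steps.

*Only if.* Start with $U'=U$. Form the graph of the simple actions whose successors all lie in $U'$, and take a bottom strongly connected component $B$ of it. For each simple action at a position of $B$ that has a successor outside $U'$, let the guide choose such a successor. Remove $B$ from $U'$ and repeat.

An obeying step inside $U$ either is guided and goes to a set removed earlier, or is unguided and stays in its set $B$. So an infinite obeying path eventually stays in one $B$ and uses only unguided steps. This $B$ is an end component, so none of these steps is in $H$. ∎

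A *label* for one instance consists of a component together with the conceded positions, counted pairs and guides within that instance. Labels have polynomial size.

Consider the following game. In round $i=0,1,\dots$, the *builder* chooses a label $\ell_i$ and the *spoiler* chooses an exit $d_i$. A play determines a layered graph. Layer $i$ has the nodes $(q,s)$ of the component of $\ell_i$, with their edges and costs. It also has an *entry node* for each $s\in Q_A$, with an edge of cost 0 to the start state paired with $s$. Each node $(q_{d_i},s)$ has an edge of cost 0 to the entry node $\delta_A(s,L(q_{d_i}))$ of layer $i+1$. All paths below start at the entry node $s_0$ of layer 0.

A play is *invalid* if some path, with entry nodes skipped, has a suffix that violates the path condition of Lemma 6.3 for one of the guides. A nondeterministic Büchi automaton with polynomially many states recognizes the invalid plays. It remembers the current entry node and the condition being violated, if any. In each transition it guesses the part of the path within one layer, including the possibility that the path stays there forever.

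The builder wins the game $\mathcal G_k$ if the play is valid and all paths to conceded nodes cost at least $k$. Let $n=|Q_A|$. Determinization [Pit07] gives a parity automaton for validity with $2^{\mathrm{poly}}$ states and polynomially many priorities. The cost condition is checked by storing the distances to the $n$ entry nodes, capped at $k$. So $\mathcal G_k$ is a parity game of size $2^{\mathrm{poly}}(k+1)^n$ with polynomially many priorities.

A labeled composer is the same thing as a finite-memory strategy of the builder. The paths of its MDP are the paths in the graphs of its plays. By Lemmas 6.2 and 6.3 and positional determinacy, *the builder wins $\mathcal G_k$ iff $k^*\ge k$*. In that case we obtain a composer of order at least $k$ with $N(C)\le2^{\mathrm{poly}}(k+1)^n$.

It remains to bound $k^*$ when it is finite. We adapt Bojańczyk's game for limitedness [Boj15].

**Lemma 6.4.** *If $k^*$ is finite, then $k^*\le k_0$ for an explicit $k_0=2^{\mathrm{poly}}$.*

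*Proof.* Define a game $\mathcal G_\omega$ in which the spoiler, along with $d_i$, selects some of the edges leaving the nodes of layer $i$. He wins if both of the following hold:

1. no infinite path of selected edges has infinite cost;
2. the play is invalid, or a path of selected edges reaches a conceded node.

Condition 2 and the complement of condition 1 have Büchi automata with polynomially many states. After determinization, the spoiler's goal is a Streett condition with polynomially many pairs on an exponential arena. So if he wins, he has a winning strategy with at most $\mu=2^{\mathrm{poly}}$ memory states [Tho97].

Suppose that $k^*$ is finite. By determinacy, the spoiler wins $\mathcal G_{k^*+1}$. In $\mathcal G_\omega$, let him choose the same exits and select the edges $u\to w$ for which

$$\mathrm{dist}(u)+\mathrm{cost}(u\to w)=\mathrm{dist}(w)\le k^*.$$

Here $\mathrm{dist}$ is the least cost of a path to a node, and the distances needed in round $i$ are determined by the play so far. Selected paths cost at most $k^*$, and they reach every node at distance at most $k^*$. So he wins $\mathcal G_\omega$.

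Fix a winning strategy with at most $\mu$ memory states, and a selected path in one of its plays. Let $c$ bound the number of nodes in a layer. The path costs at most $c$ in each layer. Otherwise it would contain a cycle of positive cost, which violates condition 1.

The path also has positive cost in at most $\mu n$ layers. Otherwise two such layers $i<j$ would be entered at the same entry node and in the same memory state. If the builder repeats $\ell_i,\dots,\ell_{j-1}$ forever, then the spoiler's answers repeat too. This gives a selected path of infinite cost, which again violates condition 1.

So selected paths cost at most $k_0=\mu nc$. By condition 2, the spoiler wins $\mathcal G_{k_0+1}$. Hence $k^*\le k_0$. ∎

**Theorem 6.5.** *The number $k^*\in\mathbb N\cup\{\infty\}$ can be computed in exponential time.*

1. *If $k^*$ is finite, one can construct in exponential time a composer $C$ such that, for all $t\in(0,1/|E|)$,*
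$$t^{k^*}\le\mathrm{opt}(t)\le\mathrm{fail}_t(C)\le(N(C)|E|t)^{k^*}.$$
2. *If $k^*=\infty$, then $\mathrm{opt}(t)\le\exp(-t^{-1/(n+1)})$ for all sufficiently small $t$, where $n=|Q_A|$.*

*Deciding whether $k^*=\infty$ is EXPTIME-complete.*

*Proof.* Solve $\mathcal G_k$ for each $k\le k_0+1$. There are exponentially many such games, each of exponential size with polynomially many priorities. By Lemma 6.4, this determines $k^*$. Part 1 follows from Lemma 6.1.

If $k^*=\infty$, there is a constant $c'$ such that $\mathrm{opt}(t)\le(c'(k+1)^nt)^k$ for all $k$. Take $k=\lceil t^{-1/(n+1)}\rceil$. The base tends to $0$ with $t$, which gives part 2.

For hardness, apply the construction of Corollary 5.7 to a reachability game with imperfect information and $\varphi=\delta$. Then $k^*=\infty$ iff the controller wins the game, and deciding this is EXPTIME-hard [Rei84]. ∎

## 7. Synthesis beyond All Orders

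When $k^*=\infty$, the failure probability can be suppressed to any order in $t$. In the constructions of [vN56, MS56], redundancy also helps at a fixed small rate. We say that $(\mathcal L,A)$ has a *threshold* if $\mathrm{opt}(t)=0$ for some $t>0$. The series does not determine whether there is a threshold, and neither does any algorithm.

**Theorem 7.1.** *There is a fixed library, with one exit and one fault type, for which no algorithm distinguishes the following two cases for a given monitor:*

1. *$\mathrm{opt}(t)=0$ for all $t\in(0,1/3]$;*
2. *$k^*=\infty$, and $\mathrm{opt}(t)\ge\exp(-t^{-12})$ for all $t\in(0,1/3]$.*

The proof compares two small probabilities by repeating an experiment, an idea due to Freivalds [Fre81] and used in [CL89, GO10]. Here the comparison is valid only up to a factor that grows as $t$ falls. We therefore store counters in the exponents of very large numbers.

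*Proof.* A *counter program* is a finite automaton $\mathcal P$ over the instructions $\mathrm{inc}_i,\mathrm{dec}_i,\mathrm{zero}_i$ for $i=1,2$. A word is *executable* if, starting with both counters at zero, no counter becomes negative and every zero test succeeds. It is undecidable whether $\mathcal P$ accepts an executable word [Min67]. We may assume that $\mathcal P$ accepts some word and does not accept the empty word.

*Codes.* A *block* is a word in $(\mathtt a^+\mathtt b)^+$. Its *rows* are its maximal runs of $\mathtt a$. Its *height* $h$ is the number of letters $\mathtt b$, and its *area* is the number of letters $\mathtt a$. A *code* of $\iota_1\cdots\iota_J$ is a word

$$\mathtt a^\Lambda\ \ \iota_1\,B_1\,\mathtt c\,G_1\ \ \cdots\ \ \iota_J\,B_J\,\mathtt c\,G_J,$$

where $\Lambda\ge1$ and all $B_j$ and $G_j$ are blocks. Let $r_j(\iota)$ be the area of the last block $B_{j'}$ with $j'\le j$ and $\iota_{j'}=\iota$. If there is no such block, let $r_j(\iota)=\Lambda$.

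The *tests* of a code are the following pairs $(\alpha,\beta)$. Each is meant to check that $\alpha$ is not much larger than $\beta$.

* **(T1)** $(\Lambda,\rho)$ and $(\rho,\Lambda)$, for the length $\rho$ of each row of each $B_j$.
* **(T2)** $(h(B_j),r_{j-1}(\iota_j))$ and its reverse, for each $j$.
* **(T3)** $(r_j(\mathrm{inc}_i),r_j(\mathrm{dec}_i))$ if $\iota_j=\mathrm{zero}_i$, and its reverse if $\iota_j=\mathrm{dec}_i$. The test is omitted if both sides refer to the prefix $\mathtt a^\Lambda$.
* **(T4)** $(0,\rho)$ for the length $\rho$ of each row of each $G_j$; $(\mathrm{area}(G_{j-1}),h(G_j))$ for $j>1$; and $(\mathrm{area}(G_J),\Lambda)$.

Each nonzero side of a test counts a set of letters of one of three kinds: a maximal run of $\mathtt a$, all letters $\mathtt b$ of a block, or all letters $\mathtt a$ of a block. When a test has two such sets, one lies entirely before the other.

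A test is *designated* by marking its left set with $+$ and its right set with $-$, each mark also recording the kind of the set. A finite automaton can check that a marked code designates a test. Given the code, the first mark determines the whole of the earlier set.

*Construction of the library.* For each letter $\sigma$ of the code alphabet, and for a separator $\#$, there is a component with one exit. It reads a mark, which may be blank. It then outputs $\sigma$, the mark, and a bit telling whether a fault occurred on that transition. If so, we say that the letter is *hit*. The component then exits. Its other outputs are ignored, and faults on other transitions have no effect.

*Construction of the monitor.* The separators divide the output into rounds. At the end of each round, the monitor applies the first of the following rules that fits.

1. If the round is not a code of a word accepted by $\mathcal P$, reject.
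2. If the marks do not designate a test, accept.
3. If every letter marked $-$ was hit, reject.
4. If no letter marked $+$ was hit, accept.

Decisions are final. If no rule fits, the monitor goes on to the next round. Runs without a decision are rejected.

*All orders vanish.* Take any word $\iota_1\cdots\iota_J$ accepted by $\mathcal P$, and an integer $y\ge1$. Define a code $w_y$ as follows. Let $\Lambda=y^J$. The block $G_j$ has $y^{j-1}$ rows of length $y$. The block $B_j$ has $r_{j-1}(\iota_j)$ rows of length $\Lambda$.

Then $r_j(\iota)=\Lambda^{1+c}$, where $c$ counts the occurrences of $\iota$ in $\iota_1\cdots\iota_j$. Every test has $\beta\ge y$. If the word is executable, every test also has $\alpha\le\beta$.

Let $C_y$ be the composer that repeats $w_y\#$. The mark of a letter is chosen before its fault is drawn. So, conditionally on the past, a round rejects with probability at most $t^y$. It ends in a decision with probability at least $(1-t)^{|w_y|}$. Hence $\mathrm{fail}_t(C_y)\le t^y(1-t)^{-|w_y|}$. By Lemma 6.1, $k^*=\infty$.

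*If $\mathcal P$ accepts an executable word.* Use that word to define $C_y$, and let $t\le1/3$. A round with no mark accepts. In any other round, condition on the history up to and including the choice of its first mark. If this mark cannot be completed to a test, the round accepts.

Otherwise the mark determines the earlier set. Let $\nu$ be the larger of $y$ and the size of this set. Every test that completes the mark satisfies $\alpha\le\nu\le\beta$.

Rejection requires at least $\nu$ letters marked $-$, of which the first $\nu$ are all hit. This has probability at most $t^\nu$. A decision is certain if none of the first $\nu$ letters marked $+$ is hit, or none at all if there are fewer. This has probability at least $(1-t)^\nu$.

So in each round, the probability of rejection is at most $2^{-y}$ times the probability of a decision. A decision is reached almost surely. Hence $\mathrm{fail}_t(C_y)\le2^{-y}$ for all $y$, and $\mathrm{opt}(t)=0$.

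*If $\mathcal P$ accepts no executable word.* Let $t\le1/3$ and $\kappa=t^{-2}$. We claim that every code of an accepted word has a test with

$$\kappa\beta<\alpha+\kappa^6.\tag{5}$$

Suppose not. Then all tests satisfy $\alpha\le\kappa\beta$ and $\beta\ge\kappa^5$. By (T4),

$$\mathrm{area}(G_1)\ge\kappa^5,\qquad \mathrm{area}(G_j)\ge\kappa^5h(G_j)\ge\kappa^4\,\mathrm{area}(G_{j-1}),\qquad\text{and so}\qquad\Lambda\ge\kappa^{4J}.$$

By (T1) and (T2), the area of $B_j$ is within a factor $\kappa^2$ of $\Lambda\, r_{j-1}(\iota_j)$. Therefore $r_j(\iota)$ is within a factor $\kappa^{2c}$ of $\Lambda^{1+c}$, where $c$ counts the occurrences of $\iota$ up to $j$.

Consider a test (T3) whose left and right sides have counts $c$ and $c'$. It gives

$$\Lambda^{c-c'}\le\kappa^{1+2c+2c'}\le\kappa^{2J+1}<\Lambda,$$

so $c\le c'$. In the omitted tests both counts are zero. Thus no decrement makes a counter negative, and every zero test succeeds. The word is executable, which is a contradiction. This proves the claim.

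Since there is only one exit, each composer emits a fixed sequence of letters. In every round that is a code of an accepted word, let the environment designate a test satisfying (5) and enable all faults. Put $\theta=(1-t)^{\kappa^6}$. Since $(1-t)^\kappa\le e^{-1/t}\le t$, the round rejects with probability

$$t^\beta\ge(1-t)^{\kappa\beta}\ge\theta\,(1-t)^\alpha.$$

It accepts with probability at most $(1-t)^\alpha$. Other rounds never accept. So the total probability of rejection is at least $\theta$ times that of acceptance. The failure probability is therefore at least

$$\theta/2\ge\exp(-2t^{-11}-1)\ge\exp(-t^{-12}).\qquad∎$$

**Corollary 7.2.** *The existence of a threshold is undecidable. For every fixed $t\in(0,1/3]$, no algorithm approximates $\mathrm{opt}(t)$ within $\frac13\exp(-t^{-12})$ on all inputs.* ∎

An error of $c\,t^m$, with $c$ computed from the input, is attainable for every $m$ by (4). An error of $c\exp(-t^{-13})$ is not, since taking $t$ small enough would then separate the two cases of Theorem 7.1.

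## 8. Discussion and Future Work

For unreliable components, quantitative synthesis separates into a part that can be computed and a part that cannot. The leading exponent of the optimal failure probability is found in exponential time, as for almost-sure synthesis. Every further term of the expansion is computable, and finitely many composers are optimal to any given order for all fault rates at once. What the series does not see is undecidable.

Our results do not cover arbitrary probabilistic libraries, and neither assumption of the model can simply be dropped. If intended transitions may toss coins of known bias, the problem contains the undecidable problem of [CDV15] even without faults. The same happens if faults occur with probability exactly $t$. A component can then make a fair coin by drawing faults in pairs until the two outcomes differ. Upper bounds exclude this because the environment can withhold any fault, which is the property behind Lemmas 3.2 and 5.4.

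Several questions remain. Our proof of Theorem 5.5 uses Higman's lemma, and we do not know whether the coefficient $a_m$ can be computed in elementary time for fixed $m$. Our criterion is the probability of ever violating the specification. For systems that must fail eventually, one would like a similar theory of the mean time to failure. Finally, our faults are drawn afresh at each step. If an instance is instead defective once and for all, then reliability depends on the graph of the composer and not only on its unfolding, and different methods will be needed.
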